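\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,slashed}
\newcommand{\Lag}{\mathcal{L}}
\newcommand{\Lcov}{\mathcal{L}_{\rm cov}}
\newcommand{\Lmin}{\mathcal{L}_{\rm min}}
\newcommand{\eom}{\mathcal{E}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\LL}{\mathbb{L}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}
{\large\bf The all-order embedding formula for 5d sugra vacua}\\[.5cm]
{\bf abstract}
\begin{quote}
{\small
The maximally supersymmetric vacua of $d=5$ $N=1$ sugra survive higher order corrections
provided that one equation, the embedding formula, is satisfied. We determine this formula for
an arbitrary local off-shell action with abelian vector multiplets: it is fixed by the
Chern-Simons coefficients and receives no corrections beyond four derivatives. The same holds
for the charges and the Wald entropy of the BMPV and black ring horizons.
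}
\end{quote}
\end{center}
\vspace{.5cm}

How much of a supergravity solution can be trusted once infinitely many higher order terms are
added to the action? Kallosh \& Rajaraman \cite{KR} used maximal supersymmetry to answer this
for the $AdS\times S$ vacua in four, ten and eleven dimensions. The five-dimensional vacua
\cite{GGHPR}, among them the G\"odel space and the near-horizon geometries of the BMPV black
hole and the black ring, were treated by Meessen \cite{Meessen} (see also \cite{BKSS}). He
applied the Killing spinor identities \cite{KSI} to off-shell sugra and showed that, on these
vacua, all equations of motion follow from the one for the auxiliary scalar $D$.

That last equation, the embedding formula $\eom(D)=0$, is left undetermined by the argument.
It deforms the constraint of very special geometry, and {\em a priori} it is an infinite
series in the auxiliary 2-form $T$, with unknown functions of the scalars $h^I$ as
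coefficients. It therefore remains open for which scalars the vacua exist, and what charges and
entropy they carry.

Answers are known for particular actions. For the supersymmetric completion \cite{HOT} of
$A\wedge{\rm tr}\,R\wedge R$ they are given in Refs.~\cite{CDKL,Ali,dWK}. Cai {\em et al.}
\cite{Cai} recently found by explicit calculation that two further four-derivative invariants
do not affect the BMPV solution or its entropy. Beyond four derivatives, anomalies protect the
central charges of $AdS_3\times S^2$ \cite{KL}, but that argument needs the $AdS_3$ factor. In
four dimensions there are non-renormalisation theorems for explicit families of invariants
\cite{4d}. Finally, the value of a five-dimensional action on a supersymmetric background is
expected to depend only on its Chern-Simons terms. This idea plays a r\^ole in
Refs.~\cite{CFLW,BGGPS}, and it is conjectured for higher-derivative $AdS_5$ solutions in
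Ref.~\cite{CT}.

Here we treat all local off-shell invariants at once. We prove that {\em an invariant without
Chern-Simons terms vanishes, together with all its equations of motion, on every maximally
supersymmetric configuration}. It follows that the vacua of Ref.~\cite{Meessen} solve the
equations of motion of an arbitrary ungauged action if and only if
\begin{equation}
\label{main}
\mathcal{C}_{IJK}\,h^Ih^Jh^K\;+\;\tfrac{8}{9}\,c_Ih^I\;T_{ab}T^{ab}\;=\;\kappa\; .
\end{equation}
The constants $\mathcal{C}_{IJK}$ and $c_I$ multiply $A^I\wedge F^J\wedge F^K$ and
$A^I\wedge{\rm tr}\,R\wedge R$, and $\kappa$ multiplies the action of the compensator. The
four-derivative result is thus exact. We show the same for the horizon charges and entropy.

In Sec.~\ref{sec:off} we specify the class of actions and reduce their equations of motion to
a few numbers. In Sec.~\ref{sec:closed} we show that an invariant without Chern-Simons terms
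integrates to zero on suitable closed supersymmetric backgrounds. This alone says nothing
about $\eom(D)$, which does not contribute to variations from one ungauged vacuum to another.
In Sec.~\ref{sec:def} we therefore continue the vacua to closed manifolds and deform them in
directions that preserve only part of the supersymmetry. Sec.~\ref{sec:emb} derives the
consequences.

\section{Off-shell sugra, its vacua and its invariants}
\label{sec:off}

We use the superconformal calculus in the conventions of Ref.~\cite{HOT}, with the field names
of Ref.~\cite{Meessen}. The Weyl multiplet $(e^a,\psi,V,b,T,\chi,D)$ is coupled to abelian
vector multiplets $\VV^I=(h^I,A^I,\Omega^I,Y^I)$, $I=1,\ldots,n+1$. The compensator is a linear
multiplet $\LL=(L,\varphi,E,N)$, where $\star E$ is the field strength of a 3-form
$B$.\footnote{Ref.~\cite{Meessen} uses a hypermultiplet, but we need an algebra that closes off
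shell. The ungauged vacua are the same, and all invariants built from the Weyl and vector
multiplets alone belong to both formulations.}
We write $\mathfrak{su}(2)$ triplets as $2\times2$ matrices, and put
$\slashed{T}=\frac12T_{ab}\gamma^{ab}$ and $T^2=T_{ab}T^{ab}$. For bosonic configurations with
$b=0$ the fermions vary as
\begin{align}
\delta\psi_a&=\mathcal{D}_a\epsilon+\tfrac12\gamma_{abc}T^{bc}\epsilon-\gamma_a\eta\;,
\label{psi}\\
\delta\chi&=D\epsilon-2\gamma^c\gamma^{ab}\epsilon\,\nabla_aT_{bc}
-2\gamma^{abcd}\epsilon\,T_{ab}T_{cd}+8\slashed{T}\eta+2\slashed{R}(V)\epsilon\;,
\label{chi}\\
\delta\Omega^I&=Y^I\epsilon-h^I\eta-\tfrac12\slashed{\partial}h^I\epsilon
-\tfrac12\slashed{F}^I\epsilon\;,
\label{Om}\\
\delta\varphi&=\tfrac12(\slashed{E}+N)\epsilon-(\slashed{\mathcal{D}}L)\epsilon
+L\,(4\slashed{T}\epsilon-6\eta)\;.
\label{phi}
\end{align}
We fix the gauge $b=0$, $L={\rm diag}(i,-i)$, $\varphi=0$, so that $\delta\varphi=0$
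determines $\eta$. Besides diffeomorphisms and supersymmetry there remain the Lorentz,
$U(1)_R$, $U(1)^{n+1}$ and 3-form transformations, which we call the gauge transformations.

By a vacuum we mean a configuration with eight Killing spinors and $h\neq0$. Comparing the
independent matrix structures in Eqs.~(\ref{Om}) and (\ref{phi}) gives, with $s=-N/12$,
\begin{equation}
\label{vac}
E=\mathcal{D}L=dh^I=0\;,\quad F^I=-\tfrac43h^IT\;,\quad Y^I=s\,h^IL\;,\quad
\eta=(\tfrac23\slashed{T}+sL)\epsilon\;.
\end{equation}
The connection $\mathcal{D}_a+\frac16\gamma_{abc}T^{bc}-\frac23T_{ab}\gamma^b-s\gamma_aL$ must
then be flat. The part of its curvature proportional to $L$ gives $R(V)=0$, $sT=0$ and $ds=0$.
We gauge $V$ away and are left with two cases. If $s\neq0$, then $T=D=0$ and the spacetime is
$AdS_5$. If $s=0$, then Eq.~(\ref{chi}) gives $D=\frac83T^2$ and we have the vacua of
Ref.~\cite{Meessen}, which we call ungauged.

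On an ungauged vacuum, the $\gamma^c$-component of the flatness condition expresses
$\nabla_{[a}T_{b]c}$, and hence $\nabla_aT_{bc}$, as a quadratic polynomial in $T$. The
$\gamma^{cd}$-component then does the same for the Riemann tensor. So every polynomial in the
fields, curvatures and their covariant derivatives reduces to a {\em universal polynomial} in
$T_{ab}$, the same one for all ungauged vacua.

Let us now specify the actions. A differential form is {\em covariant} if it is a
gauge-invariant local expression in the tensor and spinor fields, the curvatures and their
covariant derivatives. It may depend smoothly on the undifferentiated $h^I$, and is polynomial
in the other tensors and spinors. An {\em invariant} is a local 5-form whose integral is
invariant under all local symmetries. We require its bosonic part to be, up to a total
derivative, a covariant form plus constant multiples of the Chern-Simons terms\footnote{This
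is the usual form of a gauge-invariant local action, {\em cf.} \cite{BBH}; we take it as the
definition of our class. An effective action is a formal sum of invariants, and our results
apply to it term by term.}
\begin{equation}
\label{CS}
A^\Lambda\wedge F^\Sigma\wedge F^\Gamma\;,\qquad A^\Lambda\wedge{\rm tr}\,R\wedge R\;,\qquad
A^\Lambda\wedge dB\;.
\end{equation}
Here $\Lambda=(0,I)$, and $A^0$ is the $U(1)_R$ connection.

Each of these terms has a supersymmetric completion, obtained from the following known
ingredients. First, any vector and linear multiplet can be paired into an invariant
\cite[Eq.~(2.21)]{HOT} with bosonic part
\begin{equation}
\label{VL}
e^{-1}\langle\VV,\LL\rangle={\rm tr}\,YL-\tfrac12A_aE^a+\tfrac12hN\;.
\end{equation}
Second, there are composite linear multiplets $\LL[\VV^\Lambda\VV^\Sigma]$ and $\LL[W^2]$
\cite[Eqs.~(2.20), (3.6)]{HOT}. Their lowest components are proportional to
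$h^{(\Lambda}Y^{\Sigma)}$ and $T^{ab}R_{ab}(V)$. Up to derivatives of covariant forms, their
4-forms $\star E$ are proportional to $F^\Lambda\wedge F^\Sigma$ and to
${\rm tr}\,R\wedge R$ plus a multiple of $F^0\wedge F^0$. Third, the compensator yields a
composite vector multiplet $\VV^0$ \cite{OP}. Its gauge field is $A^0$ plus a multiple of $E$,
and its scalar is a non-zero multiple of $N$. The action of the compensator is
$\Lag_L\propto\langle\VV^0,\LL\rangle$, which we normalise as
\begin{equation}
\label{LL}
e^{-1}\Lag_L=-\tfrac14X+\ldots\;,\qquad X=D+\tfrac32R-2T^2\;.
\end{equation}
The dots are independent of $D$ and at least quadratic in $V$, $B$ and $N$, and $R>0$ for a
positive definite sphere. The displayed term is the same as for the hypermultiplet compensator
\cite[Eq.~(2.23)]{HOT}.

By subtracting these completions we can write any invariant as
\begin{equation}
\label{dec}
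\Lag=\Lmin+g_I\langle\VV^I,\LL\rangle+\langle\VV^0,\LL'\rangle+\Lcov\;,\qquad
\Lmin=\kappa\Lag_L-\tfrac12\Lag_V+c_I\langle\VV^I,\LL[W^2]\rangle\;.
\end{equation}
Here $\Lag_V$ is the action \cite[Eq.~(2.22)]{HOT} with prepotential
$\mathcal{C}(h)=\mathcal{C}_{IJK}h^Ih^Jh^K$, the $g_I$ are the gauging parameters, and $\LL'$
is a constant combination of the composite linear multiplets. The remainder $\Lcov$ is an
invariant whose bosonic part is covariant. Its fermionic terms can be taken covariant too: up
to a total derivative, the part of degree $k$ in the fermions is $1/k$ times the sum of the
fermions multiplied by their equations of motion. Thus $\Lmin$ is the familiar two- plus
four-derivative action, and all the unknown corrections sit in $\Lcov$.

We write $\eom(\Phi)$ for the Euler-Lagrange expression of a field $\Phi$. In the present gauge
the Killing spinor identities of Ref.~\cite{Meessen} say that, {\em for any invariant, if
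$\eom(D)$ and $\eom(Y^I)$ vanish on a vacuum, then so do all the other $\eom(\Phi)$}. To see
this, let $\epsilon$ be a Killing spinor and give the fermions compact support. At first order
in the fermions, invariance means $\sum\int\eom(\Phi)\,\delta_\epsilon\Phi=0$, summed over the
bosons. With $D$ and $Y^I$ absent from the sum, the transformation rules of Ref.~\cite{HOT}
can be used in three steps:
\begin{itemize}
\item $\Omega^I$ occurs only in $\delta h^I\sim\bar\epsilon\,\Omega^I$ and
$\delta A^I_a\sim\bar\epsilon\gamma_a\Omega^I$.
\item $\chi$ occurs only in $\delta T_{ab}\sim\bar\epsilon\gamma_{ab}\chi$,
$\delta \vec{V}_a\sim\bar\epsilon\gamma_a\vec\sigma\chi$ and $\delta N\sim\bar\epsilon L\chi$.
\item Once those fields are removed, $\psi$ occurs only in
$\delta e^a\sim\bar\epsilon\gamma^a\psi$ and
$\delta B_{abc}\sim\bar\epsilon\gamma_{[ab}L\psi_{c]}$.
\end{itemize}
At each step the matrices are linearly independent and $\epsilon$ is arbitrary at a point, so
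the corresponding Euler-Lagrange expressions vanish.

Now apply this to $\Lcov$. On a vacuum write its Euler-Lagrange expressions as
$\eom(D)=-\mu/4$ and $\eom(Y^I)=\mu_IL$, the latter form being forced by $U(1)_R$ invariance.
On a homogeneous vacuum $\mu$ and $\mu_I$ are constants. The identities, applied to
$\Lcov-\mu\Lag_L-\mu_I\langle\VV^I,\LL\rangle$, then give for all fields
\begin{equation}
\label{mu}
\eom[\Lcov]=\mu\;\eom[\Lag_L]+\mu_I\;\eom[\langle\VV^I,\LL\rangle]\;.
\end{equation}
Our task is to show that $\mu=\mu_I=0$.

\section{Covariant invariants on closed manifolds}
\label{sec:closed}

In this section we extend $\Lcov$ to an equivariantly closed form. The operator $Q$ below is
that of Imbimbo \& Rosa \cite{IR}, and such extensions have been constructed for
four-dimensional off-shell actions in Refs.~\cite{GKRT,BGGS}. What we need is that the
extension exists for every $\Lcov$ and is itself covariant.

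Let $\epsilon(x)$ be an arbitrary commuting spinor, and allow covariant forms to depend
polynomially on $\epsilon$ and its covariant derivatives. Normalise $\bar\epsilon$ so that
$\delta_\epsilon e^a_\mu=2\bar\epsilon\gamma^a\psi_\mu$, and put
$K^\mu=\bar\epsilon\gamma^\mu\epsilon$. Off-shell closure \cite[Eqs.~(2.4), (2.8)]{HOT} says
that, on all fields,
\[
\delta_\epsilon^2=\pounds_K-\delta_{K^\mu\psi_\mu}+\delta_{\rm gauge}\;,
\]
with $\pounds_K$ the Lie derivative. Define an odd derivation by $Q\Phi=\delta_\epsilon\Phi$
and $Q\epsilon=K^\mu\psi_\mu$. Then $Q^2=\pounds_K+\delta_{\rm gauge}$ on the fields. Also
$QK^\mu=0$, since the variations of $\epsilon$ and of the inverse F\"unfbein cancel.

The same formula for $Q^2$ holds on $\epsilon$. Indeed,
$Q^2(Qh^I)=Q\pounds_Kh^I=\pounds_K(Qh^I)$ and $Qh^I\propto\bar\epsilon\,\Omega^I$. Hence the
spinor $(Q^2-\pounds_K-\delta_{\rm gauge})\epsilon$ has zero contraction with $\Omega^I$. As it
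does not contain $\Omega^I$, it vanishes. Letting $Q$ anticommute with $d$ and $\iota_K$, we
have on covariant forms
\begin{equation}
\label{nil}
(d+Q-\iota_K)^2=Q^2-\pounds_K=0\;.
\end{equation}

Next we use a lemma of Wald \cite{Wald}: {\em a covariant $p$-form $\alpha$ with $p\leq4$,
which is homogeneous of positive degree in $\epsilon$ and identically closed, is $d$ of a
covariant form; for $p=0$ it vanishes}. We recall the proof. By polarising we may assume that
$\alpha$ is linear in one spinor, and we write it in terms of the symmetrised covariant
derivatives of that spinor, of order at most $m$. Closure implies that the leading symbol
obeys $\zeta\wedge\alpha_m(\zeta)=0$ for all covectors $\zeta$. Therefore
\[
\alpha_m=\frac{1}{m+5-p}\;\zeta\wedge\iota_\mu\frac{\partial\alpha_m}{\partial\zeta_\mu}\;,
\]
and subtracting $d$ of a covariant form lowers $m$. For $m=0$ the same formula gives
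$\alpha=0$.

Put $\omega_5=\Lcov$. Integrating by parts covariantly writes $Q\omega_5$ as a term without
derivatives of $\epsilon$ plus $d$ of a covariant form. The first term vanishes because the
action is invariant, so $Q\omega_5+d\omega_4=0$ with $\omega_4$ covariant. We can now solve
\begin{equation}
\label{descent}
d\omega_{p-1}+Q\omega_p-\iota_K\omega_{p+1}=0\;,\qquad p=4,\ldots,0\;,\qquad\omega_{-1}=0\;,
\end{equation}
recursively, with $\omega_p$ covariant and of degree $5-p$ in $\epsilon$. At each step
$Q\omega_p-\iota_K\omega_{p+1}$ is closed, by Eq.~(\ref{nil}) and the previous steps, and
Wald's lemma applies.

Take a bosonic configuration and let $\epsilon$ be a Killing spinor. The forms $\omega_4$,
$\omega_2$ and $\omega_0$ are odd in the fermions, so their $Q$-variations vanish and
\[
\iota_K\omega_5=d\omega_3\;,\qquad\iota_K\omega_3=d\omega_1\;,\qquad\iota_K\omega_1=0\;.
\]
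Suppose that $K$ is a constant multiple of a nowhere vanishing Killing vector of some
Riemannian metric. That metric provides a 1-form $\theta$ with $\iota_K\theta=1$ and
$\iota_Kd\theta=0$. Any 5-form $\Xi$ equals $\theta\wedge\iota_K\Xi$, from which we obtain the
standard localisation identity \cite{BVAB}
\[
\omega_5=-d\,(\theta\wedge\omega_3+\theta\wedge d\theta\wedge\omega_1)\;.
\]
The $\omega_p$ are covariant, so they are globally defined. We conclude that {\em on a closed
manifold $\mathcal{M}$ with such a Killing spinor}
\begin{equation}
\label{zero}
\int_{\mathcal{M}}\Lcov=0\;.
\end{equation}
No equation of motion has been used.

Apart from their dependence on $h^I$, all the local identities above, including the Killing
spinor identities, are algebraic. They therefore remain true when $\epsilon$ and all fields
except $h^I$ are complex. The signature then plays no r\^ole, and from now on we use frames
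with $\eta_{ab}=\delta_{ab}$ and $\gamma_5=\gamma_{12}\gamma_{34}$.

\section{Vacua and their supersymmetric deformations}
\label{sec:def}

Consider a family of configurations to which Eq.~(\ref{zero}) applies. Suppose that it passes
through a homogeneous vacuum, with a globally defined tangent $\dot\Phi$. Differentiating
Eq.~(\ref{zero}) and using Eq.~(\ref{mu}) gives
\begin{equation}
\label{test}
\mu\int_{\mathcal{M}}\eom[\Lag_L]\cdot\dot\Phi
\;+\;\mu_I\int_{\mathcal{M}}\eom[\langle\VV^I,\LL\rangle]\cdot\dot\Phi\;=\;0\;.
\end{equation}
We need families that detect $\mu$ and $\mu_I$.

We start with the easier case, $AdS_5$. In terms of the metric and $s$, its curvature is that
of the round $S^5$ of radius $1/(2|s|)$, so covariant scalars agree on the two spaces. On $S^5$
take $\epsilon=(\lambda_+,\lambda_-)$, where $\nabla_a\lambda_+=is\gamma_a\lambda_+$ and
$\lambda_-$ is the charge conjugate of $\lambda_+$. Then
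$K_a\propto\lambda_+^\dagger\gamma_a\lambda_+$ is a nowhere vanishing Killing vector. Hence
Eq.~(\ref{zero}) holds for all $h^I$ and $s$, and by homogeneity $\Lcov=0$.

Eqs.~(\ref{vac}) and (\ref{VL}) give $e^{-1}\langle\VV^\Lambda,\LL\rangle=-8s\,h^\Lambda$.
Varying $h^I$ in Eq.~(\ref{test}) thus gives $\mu_I=0$. Moreover $h^0\propto N\propto s$, so
$\int\Lag_L$ is a non-zero multiple of $|s|^{-3}$, and varying $s$ gives $\mu=0$.

For the ungauged vacua we use a compact version of the coset description of the near-horizon
BMPV solution \cite{ALO}, together with a deformation of it.\footnote{Backgrounds of conformal
sugra with eight supercharges are studied in Ref.~\cite{KNT}. We verify directly everything we
need, including the part involving the compensator.}
Let $G=SU(2)\times SU(2)$ have generators $\tau_A,\tilde\tau_A$ with
$[\tau_1,\tau_2]=\tau_3$ and cyclic permutations. The left-invariant forms
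$\sigma^A,\tilde\sigma^A$ then obey $d\sigma^3=-\sigma^{12}$, and so on. Fix real numbers
$0<w_1<w_2$ with rational ratio, and let $\mathcal{M}=G/U(1)$, the $U(1)$ being generated by
$w_1\tau_3+w_2\tilde\tau_3$. This manifold is closed and simply connected, and
$\vartheta=w_2\sigma^3-w_1\tilde\sigma^3$ is a global 1-form on it. For real $t$ near $1$, and
with $m=1,2$, define
\begin{equation}
\label{frame}
e^m=r\,\sigma^m\;,\quad e^{m+2}=i\,t\,r\,\tilde\sigma^m\;,\quad e^5=2tr^2\vartheta\;,\qquad
r^{-2}=4\,(t^2w_2^2-w_1^2)\;.
\end{equation}
Take $V=Y^I=0$, constant $h^I$, and
\begin{equation}
\label{family}
\begin{aligned}
&w=w_1e^{12}+w_2e^{34}\;,&&F^I=-2h^Iw\;,\qquad\eta=\slashed{w}\epsilon\;,\\
&T=T_1e^{12}+T_2e^{34}\;,&&T_1=(1+\tfrac1{2t})w_1\;,\quad T_2=(1+\tfrac t2)w_2\;,\\
&D=8\,(T_1w_1+T_2w_2)\;.
\end{aligned}
\end{equation}
Then $\delta\Omega^I=0$ for every $\epsilon$.

Put $p_1=2(w_2-T_2)=-tw_2$ and $p_2=2(w_1-T_1)=-w_1/t$, so that
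$de^5=2p_1e^{12}+2p_2e^{34}$. With $\nabla=d+\frac14\omega^{ab}\gamma_{ab}$, the spin
connection is
\[
\omega^{12}=-\sigma^3-p_1e^5\;,\qquad\omega^{51}=p_1e^2\;,\qquad\omega^{52}=-p_1e^1\;,
\]
and likewise in the directions $3,4$ with $\tilde\sigma^3$ and $p_2$. We have $dT=0$, and the
only component of $\nabla^aT_{ab}$ is $\nabla^aT_{a5}=-2(p_1T_1+p_2T_2)$. Hence
\[
\delta\chi=\big[D-8(T_1w_1+T_2w_2)\big]\epsilon
+\big[8(T_1w_2+T_2w_1)-4(p_1T_1+p_2T_2)-16T_1T_2\big]\gamma_5\epsilon=0\;.
\]
In Eq.~(\ref{psi}) the terms along $e^5$ cancel. What is left reads
$d\epsilon+(\sigma^A\rho_A+\tilde\sigma^A\tilde\rho_A)\epsilon=0$, where
\[
\rho_m=-r\gamma_m\beta\;,\quad\rho_3=-\tfrac12\gamma_{12}\;,\quad
\tilde\rho_m=ir\gamma_{m+2}\beta\;,\quad\tilde\rho_3=-\tfrac12\gamma_{34}\;,\qquad
\beta=w_1\gamma_{12}-tw_2\gamma_{34}\;.
\]
Using $4r^2\beta\gamma_m\beta=-\gamma_m$ and $4r^2\beta\gamma_{m+2}\beta=\gamma_{m+2}$, one
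finds that these matrices define the $({\bf 2},{\bf 2})$ representation $\rho$ of $G$, and that
\begin{equation}
\label{brho}
\beta\rho_m=\frac{\gamma_m}{4r}\;,\quad\beta\rho_3=\frac{w_1+tw_2\gamma_5}{2}\;,\quad
\beta\tilde\rho_m=\frac{i\gamma_{m+2}}{4r}\;,\quad
\beta\tilde\rho_3=-\frac{tw_2+w_1\gamma_5}{2}\;.
\end{equation}
So $\delta\psi=0$ has eight solutions $\epsilon=\rho(g)^{-1}\epsilon_0$. They are global
spinors on $\mathcal{M}$, since $\rho$ restricts to the spin lift of the isotropy action.

Among them we select $\epsilon=(\lambda_+,\lambda_-)$, where
$\lambda_\pm=\rho(g)^{-1}\lambda^0_\pm$ and
$\rho_3\lambda^0_\pm=\tilde\rho_3\lambda^0_\pm=\pm\frac i2\lambda^0_\pm$. Let $\xi$ and
$\tilde\xi$ generate the left actions of $\tau_3$ and $\tilde\tau_3$. Their components
$n^A=\sigma^A(\xi)$ and $\tilde n^A=\tilde\sigma^A(\tilde\xi)$ are unit vectors. The matrix
$P=n^A\rho_A=\rho(g)^{-1}\rho_3\,\rho(g)$ satisfies
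\begin{equation}
\label{P}
L\epsilon=2P\epsilon\;,\qquad4r^2\beta P=\slashed{\xi}+2r^2w_1n^3\;,
\end{equation}
the second equation being a consequence of Eq.~(\ref{brho}). Since
$4\slashed{T}-6\slashed{w}=2(t^{-1}-1)\beta$, the last condition, $\delta\varphi=0$, holds for
this $\epsilon$ if we set
\begin{equation}
\label{EN}
E=\frac{2(t-1)}{t\,r^2}\;\xi\;,\qquad N=\frac{4(t-1)}{t}\;w_1n^3\;.
\end{equation}
As $\xi$ is a Killing vector, $\star E$ is closed. It is exact because
$H^4(\mathcal{M},\mathbb{R})=0$, so we can take $B$ to be a global 3-form that vanishes at
$t=1$.

We still have to check the hypothesis on $K$. Let $\mathsf{C}$ be the charge conjugation
matrix. The bilinear form $\lambda^T\mathsf{C}\beta\lambda'$ is symmetric and non-degenerate.
It is $G$-invariant by Eq.~(\ref{brho}), because $\mathsf{C}$ and $\mathsf{C}\gamma_a$ are
antisymmetric. It therefore pairs opposite weights, and we can normalise the spinors so that
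\[
\lambda_+^T\mathsf{C}\beta\rho_A\lambda_-=\tfrac14n^A\;,\qquad
\lambda_+^T\mathsf{C}\beta\tilde\rho_A\lambda_-=\tfrac14\tilde n^A\;.
\]
Inserting Eq.~(\ref{brho}) and solving for
$K_a\propto\lambda_+^T\mathsf{C}\gamma_a\lambda_-$ gives
\[
K_a\;\propto\;\big(\,rn^m,\;-ir\tilde n^m,\;2r^2(tw_2n^3+w_1\tilde n^3)\,\big)\;,
\qquad\mbox{that is,}\qquad K\;\propto\;\xi-\tilde\xi/t\;.
\]
This real vector field preserves any $G$-invariant Riemannian metric. It has no zeros: where
its first four components vanish, the fifth is $2r^2(\pm tw_2\pm w_1)\neq0$. So
Eq.~(\ref{zero}) holds for all $t$ near $1$. At $t=1$ we have $E=N=0$ and $T=\frac32w$, and the
configuration is a homogeneous ungauged vacuum. In particular $\Lcov=0$ there.

To detect $\mu_I$, stay at $t=1$ and add to one vector multiplet a small real multiple of
\begin{equation}
\label{vdef}
\dot Y=L\;,\qquad\dot h=-4r^2w_1n^3\;,\qquad\dot A=-2\xi^\flat\;.
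\end{equation}
The same $\epsilon$ remains a Killing spinor. Indeed, from $dn^3=n^1\sigma^2-n^2\sigma^1$ and
$d(n^m\sigma^m)=2n^3\sigma^{12}$ we get
\[
2P=-n^3\gamma_{12}-2r^2(\slashed{\partial}n^3)(w_1+w_2\gamma_5)\;,\qquad
d\xi^\flat=n^3e^{12}+2r^2w_2\,dn^3\wedge e^5-4r^2w_1n^3w\;,
\]
and with $L\epsilon=2P\epsilon$ all terms in Eq.~(\ref{Om}) cancel. The action $\Lag_L$ does
not contain the vector multiplets. As $E=N=0$, the variation of Eq.~(\ref{VL}) is
${\rm tr}\,L^2=-2$. Eq.~(\ref{test}) becomes $-2\mu_I{\rm Vol}(\mathcal{M})=0$, so $\mu_I=0$.

To detect $\mu$, vary $t$. The variation of $B$ is global by construction. So is that of
$A^I$, because
\begin{equation}
\label{flux}
w_1\,w=-\tfrac14\sigma^{12}-t^2r^2w_2\,d\vartheta\;.
\end{equation}
The scalar curvature is $R=2r^{-2}(1-t^{-2})-2(p_1^2+p_2^2)$, and Eq.~(\ref{family}) then gives
\[
X=2r^{-2}(1-t^{-2})\;.
\]
This vanishes at $t=1$, with derivative $4/r^2$. The terms omitted in Eq.~(\ref{LL}) are of
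order $(t-1)^2$. Eq.~(\ref{test}) therefore reads $-\mu\,{\rm Vol}(\mathcal{M})/r^2=0$, so
$\mu=0$.\footnote{As a check, consider $\Lag_V$ on the family with $w_1=0$. There
$e^{-1}\Lag_V=4t\,w_2^2\,\mathcal{C}(h)$ and the volume is proportional to $t^{-3}$, so the
derivative of the action at $t=1$ is $-2\,\mathcal{C}(h){\rm Vol}(\mathcal{M})/r^2$. The
Killing spinor identities predict exactly this from $\eom(D)=-\frac12\mathcal{C}(h)$.}

It remains to return to Lorentzian signature. At fixed $h^I$, the quantities $e^{-1}\Lcov$,
$\mu$ and $\mu_I$ are universal polynomials in $T\in\mathfrak{so}(5,\mathbb{C})$, and they are
Lorentz invariant. We have shown that they vanish at $T=\frac32(w_1e^{12}+w_2e^{34})$ for a
set of $(w_1,w_2)$ that is dense in an open subset of $\mathbb{R}^2$. They therefore vanish on
a Cartan subalgebra. Since the conjugates of a Cartan subalgebra are dense, they vanish
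identically. This covers all real ungauged vacua, including the G\"odel space and the plane
wave.

With the Killing spinor identities we have thus proved that {\em $\Lcov$ and all its
Euler-Lagrange expressions vanish on every vacuum}.

\section{The embedding formula and the attractor mechanism}
\label{sec:emb}

On any vacuum, $AdS_5$ included, the equations of motion are now those of the finitely many
Chern-Simons completions in Eq.~(\ref{dec}). On the ungauged vacua the term
$\langle\VV^0,\LL'\rangle$ drops out too, because both of its factors vanish. For $\VV^0$ this
follows from $V=E=N=0$ and Eq.~(\ref{vac}). The lowest component of $\LL'$ vanishes because
$Y^\Lambda=R(V)=0$, and Eq.~(\ref{phi}) then removes the other components.

The terms of $\Lmin$ that contain $D$ are \cite[Eqs.~(2.22), (3.7)]{HOT}
\[
\tfrac14\big(\mathcal{C}(h)-\kappa\big)D+\tfrac1{12}c_Ih^ID^2+\tfrac16c_IF^I_{ab}T^{ab}D\;,
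\]
and those that contain $Y^I$ are quadratic in $Y$ or proportional to $R(V)$. Substituting
$D=\frac83T^2$ and $F^I=-\frac43h^IT$, we find for the full action
\begin{equation}
\eom(D)=\tfrac14\Big(\mathcal{C}(h)+\tfrac89\,c_Ih^I\,T^2-\kappa\Big)\;,\qquad
\eom(Y^I)=g_IL\;.
\end{equation}
By the Killing spinor identities, {\em an ungauged vacuum solves all equations of motion if
and only if $g_I=0$ and Eq.~(\ref{main}) holds}.

This also settles existence. Let $\kappa>0$ and fix the vacuum geometry. On a ray in $h$-space
with $\mathcal{C}(h)>0$, Eq.~(\ref{main}) is a cubic equation for the scale of $h$, and by
Descartes' rule it has exactly one positive root. For $AdS_2\times S^3$ and $AdS_3\times S^2$
the formula reads $\mathcal{C}(h)\mp c_Ih^I/r^2=\kappa$, where $r$ is the radius of the
two-dimensional factor. With $\kappa=1$ and $c_I=c_{2I}/48$ these are the four-derivative
conditions of Ref.~\cite{CDKL}.

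Finally, let $g_I=0$ and consider the Noether charges at the horizon, which are linear in the
Lagrangian. The term $\langle\VV^0,\LL'\rangle$ does not contribute to them, as it is a product
of two vanishing factors. To treat $\Lcov$, set $t=1$ in Eqs.~(\ref{frame}) and
(\ref{family}), take $w_1$ imaginary, and substitute
\[
(\sigma^1,\sigma^2,\sigma^3)=(y\,dx,\;i\,dy/y,\;i\,y\,dx)\;.
\]
These forms obey the same structure equations as before, and the result is the real
near-horizon BMPV solution. By Eq.~(\ref{flux}), its fibre and its gauge fields are
\[
e^5\propto\tilde\sigma^3+k\,y\,dx\;,\quad
A^I=\phi^Iy\,dx+u^I(\tilde\sigma^3+k\,y\,dx)\;,\qquad
k=-\frac{iw_2}{w_1}\;,\quad\phi^I=-\frac{ih^I}{2w_1}\;,
\]
with constant $u^I$. All other electric fields vanish.

Let $f(\phi,k,u)$ be the horizon integral of $\Lcov$ for the general ansatz with the same
symmetries, where $u$ stands for all remaining parameters. The vacuum solves the equations of
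motion of $\Lcov$ by itself, so $\partial f/\partial u=0$ there and Sen's formalism \cite{Sen}
applies. The contributions of $\Lcov$ to the charges, the angular momentum and the Wald
entropy are
\[
q_I=\frac{\partial f}{\partial\phi^I}\;,\qquad J=\frac{\partial f}{\partial k}\;,\qquad
S=2\pi\,(\phi^Iq_I+kJ-f)\;.
\]
Now $f=0$ on all vacua, and $(\phi^I,k)$ sweep out an open set as $h^I$ and $w_2$ vary.
Differentiating along the vacua gives $q_I=J=S=0$.

The black ring horizon is the case $w_1=0$, with $\sigma^3=i(y\,dx+d\psi)$ and $\psi$ periodic.
In both cases the horizon is spanned by $e^3,e^4,e^5$. The integrands of $q_I$ and $S$ are
constant multiples of $e^{345}$, with coefficients polynomial in $w_1$ and $w_2$. They vanish
for the black holes, hence identically, hence for the ring. The same argument applies to the
charge of the Killing vector dual to $e^5$, whose only non-covariant term is proportional to
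the integrand of $q_I$. The remaining rotational charges form an $SU(2)$ vector and vanish by
symmetry. So {\em the horizon charges and the Wald entropy of BMPV black holes and black rings
are those of $\Lmin$}, whichever prescription \cite{CDKL,dWK} one adopts for its Chern-Simons
terms.

In conclusion, the deformation of very special geometry that governs the five-dimensional vacua
terminates at four derivatives, and so do the corrections to their charges and entropy. The
proof concerns local actions with the off-shell field content of Sec.~\ref{sec:off}. It does
not cover matter hypermultiplets or the non-local effects of massless loops. Nor does
Eq.~(\ref{zero}) prove the conjecture of Ref.~\cite{CT}, which also requires control of the
boundary terms.

\end{document}
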